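# A short proof of the metaplectic Casselman–Shalika formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of McNamara's formula for spherical Whittaker functions on tame covers of reductive $p$-adic groups, including the explicit action of a simple reflection for every unramified group. We show that this action is the difference between the Jacquet and Gindikin–Karpelevich integrals of the spherical vector in rank one. Both integrals are evaluated from the Steinberg relation in $SL_2$, even for $SU_3$. No descent or explicit cocycle is needed. The proof requires only $q\equiv1\pmod n$, rather than $q\equiv 1\pmod{2n}$.

## 1. Introduction

**Known results.** Chinta and Offen [CO] extended the Casselman–Shalika formula [CS] to covers of $GL_r$, using the scattering matrix of Kazhdan and Patterson [KP]. The general theorem is McNamara's [M], and it has two parts.

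- Theorem 8.1 of [M] writes the Whittaker function as a sum over the Weyl group, for arbitrary reductive $G$.
- Theorems 13.1 and 14.1 of [M] compute the action of a simple reflection when $G$ is unramified.

Patnaik and Puskás [PP] gave another proof for split, simple, simply connected groups. It combines a recursion for Iwahori–Whittaker functions with an operator identity from [CGP]. Split covers with $q\equiv1\pmod n$ are treated in [GSS]. The Hecke algebra proofs in [GK, L] concern linear groups and rest on a rank-one freeness that fails for covers. To my knowledge, [M] is the only proof that includes covers of non-split groups.

**What is new.** We prove both parts in the full generality of [M], with three simplifications.

1. *One biorthogonality relation gives the Weyl sum* (§3). It shows at once that the relevant vectors form a basis and what the coefficients of the spherical vector are. This replaces the triangularity and coefficient arguments of [M, §5].
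2. *The action of a reflection follows from the same identity in rank one* (§5). The result is the absolutely convergent formula (10). It replaces the double integral against congruence-level test vectors in [KP] and [M, §9]. One calculation then gives both this action and the Gindikin–Karpelevich formula.
3. *The cover of $SU_3$ is never constructed* (§4). In [M] it is embedded in an $n(q+1)$-fold cover of $SL_3$, where one multiplies with the cocycle of [BLS]. We use only the subgroup $SL_2$ and the uniqueness of lifts of pro-$p$ groups.

The argument applies to all tame topological covers satisfying the two standing assumptions of [M]. It removes the hypothesis $q\equiv1\pmod{2n}$, as the introduction of [M] expected to be possible. It also corrects some misprints in the $SU_3$ formulas (§6).

**Credit for ideas.** The basis dual to the intertwining operators is Casselman's idea [C], and the use of a vector supported on the open cell comes from [CS, CO]. For split groups, [PP] also relates rank-one Whittaker integrals to the scattering matrix. Our treatment of $SU_3$ is in the spirit of the residual extensions of [BD, §12] and [W].

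## 2. Statements

### The group

Let $F$ be a non-archimedean local field with uniformiser $\varpi$ and residue characteristic $p$, whose residue field has order $\equiv1\pmod n$. Let $G$ be the group of $F$-points of a connected reductive group. Let $\tilde G$ be a topological central extension of $G$ by $\mu_n$, and fix an embedding $\mu_n\subset\mathbb C^\times$. A tilde denotes inverse image in $\tilde G$.

Let $S$ be a maximal split torus, $M$ its centraliser, and $P=MU$ a minimal parabolic with modulus character $\delta$. Let $N$ be the unipotent radical opposite to $U$, and $W$ the Weyl group, with longest element $w_0$. A simple reflection $s$ has a Levi subgroup $M_s$. Put $U_s=U\cap M_s$ and $N_s=N\cap M_s$.

Let $K$ be the special maximal compact subgroup attached to a vertex in the apartment of $S$, and put $M_0=M\cap K$ and $N_0=N\cap K$. We represent elements of $W$ in $K$. Haar measures give volume $1$ to intersections with $K$. We use the standard decompositions [T, C]
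$$G=PK=\bigsqcup_{w\in W}PwN=\bigsqcup_{w\in W}Pw\mathcal I,\qquad \mathcal I=(\mathcal I\cap P)N_0,$$
where $\mathcal I$ is an Iwahori subgroup with $M_0\subset\mathcal I\subset K$.

We make the two standing assumptions of [M].

- The cover splits over $K$. We fix a splitting and regard $K$ as a subgroup of $\tilde G$.
- The group $H/M_0$ is abelian, where $H$ is the normaliser of $M_0$ in $\tilde M$.

Since $p\nmid n$, every pro-$p$ subgroup lifts uniquely to $\tilde G$, by Schur–Zassenhaus. So do $U$ and $N$, which are increasing unions of such groups. *By uniqueness, these lifts are compatible with each other, with the lift of $K$, and with conjugation.* We always use these lifts.

The $n$-th power of any element of $\tilde S$ is central in $\tilde M$. In particular $H$ has finite index in $\tilde M$.

### Principal series

Let $Y$ be the irreducible variety of genuine characters of $H/M_0$. For $\chi\in Y$ let
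$$i(\chi)=\{v:\tilde M\to\mathbb C \mid v(\eta t)=\chi(\eta)v(t)\text{ for }\eta\in H\},$$
with action $\pi$ by right translation. Let $v_0$ be $\chi$ extended by zero, and put $e_b=\pi(b)v_0$. Then $e_{b\eta}=\chi(\eta)e_b$ for $\eta\in H$, and representatives $b$ of $\tilde M/H$ give a basis.

We have $i(\chi)^{M_0}=\mathbb Cv_0$. Indeed, if $t\notin H$, then $tkt^{-1}\in\xi M_0$ for some $k\in M_0$ and some $\xi\ne1$ in $\mu_n$. A fixed vector $v$ therefore satisfies $v(t)=v(tk)=\xi v(t)$, so $v(t)=0$.

Let $I(\chi)$ be the normalised induction of $i(\chi)$ from $\tilde P$, with action $R$ by right translation. The space $I(\chi)^K$ is spanned by the function $\phi=\phi_\chi$ with $\phi(1)=v_0$. An $\mathcal I$-fixed function is determined by its values on $W$, which lie in $\mathbb Cv_0$. Hence
$$\dim I(\chi)^{\mathcal I}\le |W|.\tag{1}$$

Let $\psi$ be an unramified character of $N$. This means that $\psi$ is trivial on $N_0$, but nontrivial on every open subgroup of any $N_s$ whose image in $N_s^{\rm ab}$ strictly contains that of $N_s\cap K$. For $b\in\tilde M$ put $\psi_b(u)=\psi(bub^{-1})$. Then $\psi_b$ is trivial on $N_0$ exactly when $b$ is *antidominant*, that is, when $bN_0b^{-1}\subset N_0$.

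Define the intertwining operator $T_w:I(\chi)\to I(w\chi)$ and the Jacquet integral $\Omega:I(\chi)\to i(\chi)$ by
$$T_wf(g)={}^w\!\left(\int_{U\cap wNw^{-1}}f(w^{-1}ug)\,du\right),\qquad \Omega f=\int_Nf(u)\psi(u)\,du,$$
where ${}^wv(t)=v(w^{-1}tw)$. Note that ${}^wv_0=v_0$.

Three standard facts are needed to state the theorem. Their proofs are recalled in the Appendix.

- **(F1)** $T_w$ converges for $|\chi|$ in an open cone and continues rationally to $Y$. We have $T_{ww'}=T_wT_{w'}$ when lengths add, and $T_w\phi_\chi=c_w(\chi)\phi_{w\chi}$ with $c_w\not\equiv0$.
- **(F2)** The operators $\bar T_w=c_w(\chi)^{-1}T_w$ satisfy $\bar T_{ww'}=\bar T_w\bar T_{w'}$ for all $w,w'$.
- **(F3)** The integral $\Omega f$ stabilises on large compact open subgroups of $N$ and is regular in $\chi$. Every linear map on $I(\chi)$ that transforms under $N$ by $\psi^{-1}$ factors uniquely through $\Omega$.

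By (F3) there is a unique linear map $\tau_w(\chi):i(\chi)\to i(w\chi)$ such that
$$\Omega\circ\bar T_w=\tau_w(\chi)\circ\Omega .$$
McNamara's Weyl group action on functionals is $w\cdot\lambda=\lambda\circ\tau_w$, and his Whittaker function is $\mathcal W(g)=\Omega(R(w_0g)\phi)$. All identities below are identities of rational functions of $\chi$, so we may take $\chi$ generic.

**Theorem A** ([M, Theorem 8.1]). *Let $t\in\tilde M$ and $b=w_0tw_0^{-1}$. Then $\mathcal W(t)=0$ unless $t$ is dominant, that is, unless $b$ is antidominant. In that case*
$$\mathcal W(t)=\delta^{1/2}(t)\sum_{w\in W}c_{w_0}(w^{-1}\chi)\,\tau_w(w^{-1}\chi)\,e_b .$$

### Simple reflections

Now let $G$ be unramified and $K$ hyperspecial, and fix $s$. The simply connected cover $G_s$ of the derived group of $M_s$ is $SL_2(E)$ or $SU_3(E)$, with $E/F$ unramified. Put $d=1$ in the first case and $d=2$ in the second.

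Let $q$ be the order of the residue field of $E$, and $(\,,)$ the $n$-th Hilbert symbol of $E$. On units, $a\mapsto(\varpi,a)$ is a character of $\mathbb F_q^\times$ of order $n$.

If $d=1$, put
$$x_+(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad x_-(r)=\begin{pmatrix}1&0\\-r&1\end{pmatrix},\qquad \psi_s(r)=\psi(x_-(r)).$$

If $d=2$, let $L/E$ be the unramified quadratic extension and choose a unit $\theta\in L$ with $\bar\theta=-\theta$. The group $N_s$ consists of the matrices
$$u(x,y)=\begin{pmatrix}1&0&0\\x&1&0\\y&-\bar x&1\end{pmatrix},\qquad x,y\in L,\quad x\bar x+y+\bar y=0,$$
and $U_s$ consists of their transposes. Write $\psi(u(x,y))=\psi_s(x)$. For $r\in E$ put $x_+(r)=u(0,\theta r)^{\mathsf T}$ and $x_-(r)=u(0,r/\bar\theta)$. These generate a copy of $SL_2(E)$.

In both cases define, in the cover,
$$\omega(r)=x_+(r)x_-(1/r)x_+(r),\qquad h(r)=\omega(r)\omega(1)^{-1}.$$
By Moore's classification of the topological covers of $SL_2(E)$ [Mo], there is an integer $Q$ for which the Steinberg relation
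$$h(r)h(r')=(r,r')^Q\,h(rr')\tag{2}$$
holds. This is the only explicit information about the cover that we use.

Define $\beta:\tilde M\to E^\times$ by $tx_+(r)t^{-1}=x_+(\beta(t)r)$. Let $\alpha$ be the corresponding coroot, so that $h(\varpi)$ lies over $\alpha(\varpi)$. Put
$$n_\alpha=\frac n{\gcd(n,Q)},\qquad \epsilon=(-1)^{n_\alpha},\qquad X=\chi(h(\varpi^{n_\alpha})).$$
Equation (6) below shows that $h(\varpi^{n_\alpha})$ is central in $\tilde M$, so $X$ is defined. Finally define Gauss sums
$$\mathfrak g(k)=\sum_{a\in\mathbb F_q^\times}(a,\varpi)^k\psi_s(a/\varpi)\quad(d=1),\qquad 
\mathfrak g(k)=\sum_{(x,a)\in\Sigma}(a\bar a,\varpi)^k\psi_s(x/\varpi)\quad(d=2),$$
where $\Sigma=\{(x,a)\in\mathbb F_{q^2}\times\mathbb F_{q^2}^\times:\theta x\bar x=a-\bar a\}$.

**Theorem B** (cf. [M, Theorems 12.1, 13.1, 14.1]). *Let $b$ be any lift of $\mu(\varpi)$, where $\mu\in X_*(S)$. Write $\beta(b)=\varpi^l$, so that $d\mid l$. Then*
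$$c_s(\chi)\,\tau_s(\chi)e_b=A_l\,e_b+q^{1-2d}\,\mathfrak g\big((l/d-1)Q\big)\,e_{b\,h(\varpi^{d-l})}.$$
*For $SL_2$,*
$$c_s(\chi)=\frac{1-q^{-1}X}{1-X},\qquad A_l=\frac{(1-q^{-1})X^{\lceil l/n_\alpha\rceil}}{1-X}.$$
*For $SU_3$,*
$$c_s(\chi)=\frac{(1-\epsilon q^{-1}X)(1+\epsilon q^{-2}X)}{1-X^2},\qquad
A_l=\frac{(1-q^{-3})X^{2\lceil \frac{l}{2n_\alpha}\rceil}-\epsilon(q^{-1}-q^{-2})X^{2\lceil\frac{l+n_\alpha-1}{2n_\alpha}\rceil-1}}{1-X^2}.$$

By (F1) and (F2), these formulas determine every $c_w$ and $\tau_w$ in Theorem A.

## 3. Proof of Theorem A

Let $\sigma=\sigma_\chi\in I(\chi)^{\mathcal I}$ equal $\phi_\chi$ on $\tilde P\mathcal I=\tilde PN_0$ and vanish elsewhere. For $w\neq w_0$ the set $w^{-1}Uw_0=w^{-1}w_0N$ misses $\tilde PN$, so $T_w\sigma(w_0)=0$. On the other hand, $T_{w_0}\sigma(w_0)=v_0$, because $\int_N\sigma=v_0$.

Consider the vectors $\sigma_w=c_{w_0}(w^{-1}\chi)\bar T_w\sigma_{w^{-1}\chi}$ in $I(\chi)^{\mathcal I}$ and the linear maps $\ell_w(f)=(\bar T_{w_0w^{-1}}f)(w_0)$. By (F2) and the preceding paragraph,
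$$\ell_w(\sigma_w)=v_0,\qquad \ell_w(\sigma_{w'})=0\quad(w'\ne w).$$
So the $\sigma_w$ are linearly independent, and by (1) they form a basis. Since $\ell_w(\phi)=v_0$ for every $w$, we get $\phi=\sum_w\sigma_w$. That is,
$$\phi_\chi=\sum_{w\in W}c_{w_0}(w^{-1}\chi)\,\bar T_w\sigma_{w^{-1}\chi}.\tag{3}$$

For any $f\in I(\chi)$ and $b\in\tilde M$, the substitution $u\mapsto bub^{-1}$ gives
$$\Omega(R(b)f)=\delta^{-1/2}(b)\,\pi(b)\int_Nf(u)\psi_b(u)\,du.\tag{4}$$
The restriction of $\sigma$ to $N$ is $1_{N_0}v_0$, so
$$\Omega(R(b)\sigma)=\begin{cases}\delta^{-1/2}(b)\,e_b&\text{if $b$ is antidominant,}\\0&\text{otherwise.}\end{cases}\tag{5}$$

Apply $\Omega\circ R(b)$ to (3), and use (5) and $\Omega\bar T_w=\tau_w\Omega$. Since $\mathcal W(t)=\Omega(R(b)\phi)$ and $\delta(b)=\delta(t)^{-1}$, Theorem A follows. ∎

## 4. The spherical vector in rank one

Unipotent lifts are compatible with conjugation. So for $t\in\tilde M$ we have, using (2),
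$$t\,\omega(r)t^{-1}=\omega(\beta(t)r),\qquad t\,h(r)t^{-1}=h(\beta(t)r)h(\beta(t))^{-1}=(\beta(t),r)^Qh(r).\tag{6}$$
Thus $h(\varpi^{n_\alpha})$ is central in $\tilde M$. By (2), $h(\varpi^{j+in_\alpha})=h(\varpi^j)h(\varpi^{n_\alpha})^i$.

Suppose $z$ is central in $\tilde M$ and $\beta(z)=\varpi^{in_\alpha}$. Then (6) gives $z\,\omega(1)z^{-1}\omega(1)^{-1}=h(\varpi^{in_\alpha})$, so
$$\chi(z)=X^i\,(s\chi)(z).\tag{7}$$
Taking $z=h(\varpi^{n_\alpha})$, for which $i=2$, shows that replacing $\chi$ by $s\chi$ replaces $X$ by $X^{-1}$.

Write an element $u\ne1$ of $N_s$ as
$$u=x_-(a\varpi^{-m})\quad(d=1),\qquad u=u(x,\,a\varpi^{-m}/\bar\theta)\quad(d=2),$$
with $a$ a unit. Call $m$ the *level* of $u$. When $d=2$, the defining equation of $N_s$ reads
$$\theta x\bar x=(a-\bar a)\varpi^{-m}.$$
Hence $\operatorname{val}x\ge -m/2$. If $m$ is odd, this inequality is strict, so the residue of $a$ lies in $\mathbb F_q$. We can therefore define, in terms of the residue of $a$,
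$$\zeta(u)=\begin{cases}(\varpi,a)^{mQ}&\text{if $d=1$ or $m$ is odd,}\\(\varpi,a\bar a)^{mQ/2}&\text{if $d=2$ and $m$ is even.}\end{cases}$$

**Lemma 1.** *If $u$ has level $m\ge1$, then $\phi(u)=q^{-dm}\zeta(u)\,e_{h(\varpi^m)}$.*

*Proof.* We work in the pull-back of the cover to $G_s$, where $K$ means the integral matrices. Put $u^\flat=u_1uu_2$, with $u_1,u_2\in U_s$ chosen as follows. If $u=x_-(r)$, take $u_1=u_2=x_+(1/r)$. More generally, if $u=u(x,y)$, take
$$u_1=u(\bar x/\bar y,1/\bar y)^{\mathsf T},\qquad u_2=u(\bar x/y,1/\bar y)^{\mathsf T}.$$
Multiplying matrices shows that $u^\flat$ then lies over
$$\begin{pmatrix}0&0&1/\bar y\\0&-\bar y/y&0\\y&0&0\end{pmatrix}.\tag{8}$$

The map $u\mapsto u^\flat$ commutes with conjugation by diagonal elements, and $u_1,u_2\in K$ whenever $m\ge0$. Since $\delta^{1/2}(h(\varpi^m))=q^{-dm}$, it suffices to prove that
$$u^\flat\in\zeta(u)\,h(\varpi^m)K .$$

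*Case 1: $u=x_-(a\varpi^{-m})$.* This covers $d=1$. By (2),
$$u^\flat=h(a^{-1}\varpi^m)\,\omega(1)=(\varpi,a)^{mQ}\,h(\varpi^m)\,h(a^{-1})\,\omega(1).$$
The last two factors are products of integral unipotent elements, so they lie in $K$.

*Case 2: $d=2$ and $m$ is even.* Put $z=h(\varpi^{m/2})$. Then $u=zu_0z^{-1}$, where $u_0$ has level $0$ and the same $a$. The three factors of $u_0^\flat$ lie in $K$. By (8), $u_0^\flat=t\,\omega(1)$, where $t\in K$ lies over $\operatorname{diag}(1/\bar a,\bar a/a,a)$.

We have $\beta(t)=1/(a\bar a)$. So (6) gives $t\,h(\varpi^j)t^{-1}=\xi^jh(\varpi^j)$ with $\xi=(\varpi,a\bar a)^Q$. Therefore
$$u^\flat=(ztz^{-1})(z\,\omega(1)z^{-1})=\xi^{-m/2}\,t\,h(\varpi^m)\,\omega(1)=\xi^{m/2}\,h(\varpi^m)\,t\,\omega(1),$$
as required.

*Case 3: $d=2$ and $m$ is odd.* Let $D=\operatorname{diag}(\varpi^{-m/2},1,\varpi^{m/2})$, a matrix over $L(\sqrt\varpi)$. Let $K'$ be the group of $g\in G_s$ for which $DgD^{-1}$ is integral. Let $J\subset K'$ be the kernel of the reduction of $DgD^{-1}$ modulo $\sqrt\varpi$. It is a normal pro-$p$ subgroup, so its unique lift is normal in $\tilde K'$.

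The elements $u_1,u,u_2$ lie in $K'$. Because $\operatorname{val}x>-m/2$, their classes modulo $J$ depend only on the residue of $a$. Choose a unit $a'\in E$ with the same residue, and put $u'=x_-(a'\varpi^{-m})$.

Corresponding factors of $u^\flat$ and $u'^\flat$ differ by elements of $J\cap U_s$ or $J\cap N_s$. On these groups the unipotent lifts agree with the lift of $J$. Hence $u^\flat=u'^\flat j$ with $j$ in the lift of $J$. By (8), $j$ is diagonal. The diagonal part of $J$ is a pro-$p$ subgroup of $K$, so $j$ lies in the lift of $K$. Now apply Case 1 to $u'$. ∎

Let $N_{(m)}$ be the subgroup of $N_s$ consisting of $1$ and the elements of level at most $m$. Thus $N_{(0)}=N_s\cap K$. The cosets of $N_{(m-1)}$ of level $m$ are parametrised as follows.

- If $d=1$ or $m$ is odd, they correspond to the residues of $a$ in $\mathbb F_q^\times$.
- If $d=2$ and $m$ is even, they correspond to the residues of $(\varpi^{m/2}x,a)$ in $\Sigma$. The set $\Sigma$ has one point over each $a\in\mathbb F_q^\times$ and $q+1$ points over every other $a$, making $q^3-1$ in all.

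By Lemma 1, $\phi$ is constant on each such coset when $m\geq1$. Counting cosets gives
$$q^{-dm}\operatorname{vol}N_{(m-1)}=\begin{cases}q^{-1}&d=1,\\q^{-2}&d=2,\ m\text{ odd},\\q^{-3}&d=2,\ m\text{ even}.\end{cases}\tag{9}$$

**Lemma 2.** *For $m\ge1$, the integral of $\phi_\chi$ over the elements of level $m$ vanishes unless $m=in_\alpha$ with $i\in\mathbb Z$. In that case it equals $\gamma_iX^iv_0$, where*
$$\gamma_i=\begin{cases}1-q^{-1}&d=1,\\1-q^{-3}&d=2,\ i\text{ even},\\-\epsilon(q^{-1}-q^{-2})&d=2,\ i\text{ odd}.\end{cases}$$

*Proof.* The integral is the product of (9), the vector $e_{h(\varpi^m)}$, and the sum of $\zeta$ over the cosets. For $m=in_\alpha$ the vector is $X^iv_0$.

Write $[\,\cdot\,]$ for the indicator of a condition. If $d=1$ or $m$ is odd, the sum of $\zeta$ is $(q-1)[n_\alpha\mid m]$. Otherwise it is
$$(q+1)\sum_{a\in\mathbb F_{q^2}^\times}(\varpi,a\bar a)^{mQ/2}-q\sum_{a\in\mathbb F_q^\times}(\varpi,a)^{mQ}=(q+1)(q^2-1)[2n_\alpha\mid m]-q(q-1)[n_\alpha\mid m].$$
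These give the stated values. For odd $i$, note that $m=in_\alpha$ has the same parity as $n_\alpha$. ∎

## 5. Proof of Theorem B

**Step 1: the constant $c_s$.** Evaluating $T_s\phi$ at $s$ gives $c_s(\chi)v_0=\int_{N_s}\phi_\chi(u)\,du$. This converges absolutely for $|X|<1$. By Lemma 2,
$$c_s(\chi)=1+\sum_{i\ge1}\gamma_iX^i,$$
which sums to the stated expressions.

**Step 2: $\tau_s$ as a difference of two integrals.** Apply (3) to the group $M_s$, whose Weyl group is $\{1,s\}$, and to the character $s\chi$. This gives
$$T_s\sigma_\chi=\phi_{s\chi}-c_s(s\chi)\,\sigma_{s\chi}\qquad\text{on }\tilde M_s.$$
The identity also holds for the restrictions to $\tilde M_s$ of our functions on $\tilde G$. Indeed, these restrictions differ from the functions for $M_s$ only by a common factor, the square root of the modulus character of $M_sU$.

Write $N=N_sN^s$, where $N^s$ is the unipotent radical of $M_sN$. For $g\in\tilde M_s$ and $u'\in N^s$ we have $\sigma(gu')=\sigma(g)1_K(u')$, by uniqueness of the factorisation in the open cell. The operator $T_s$ involves only left translations by elements of $\tilde M_s$, so $T_s\sigma$ has the same property.

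Let $b$ be antidominant, so that $\psi_b$ is trivial on $N_0$. By (5), the definition of $\tau_s$, and (4),
$$c_s(\chi)\tau_s(\chi)e_b=\delta^{1/2}(b)\,\Omega(R(b)T_s\sigma_\chi)=\pi(b)\int_{N_s}T_s\sigma_\chi(u)\,\psi_b(u)\,du .$$
Insert the formula for $T_s\sigma_\chi$ and apply Step 1 to $s\chi$. For $|X|>1$ we obtain
$$c_s(\chi)\,\tau_s(\chi)e_b=\pi(b)\int_{N_s}\phi_{s\chi}(u)\,\big(\psi_b(u)-1\big)\,du.\tag{10}$$

**Step 3: evaluation.** The character $\psi$ is trivial on $N_{(d-1)}$ and nontrivial on $N_{(d)}$. Conjugation by $b$ adds $l\le0$ to the level and does not change $a$. So the integrand of (10) vanishes below level $m_0=d-l$, and we need only consider levels $m\ge m_0\geq1$.

First take the term containing $\psi_b$. A level $m>m_0$ contributes zero, because $\phi$ is constant there on cosets of $N_{(m-1)}$, a group on which $\psi_b$ is nontrivial. By Lemma 1 and (9), level $m_0$ contributes
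$$q^{1-2d}\,\mathfrak g(-m_0Q/d)\,e_{b\,h(\varpi^{m_0})}.$$
This is the second term in Theorem B.

Now take the term containing $-1$. By Lemma 2 for $s\chi$, it contributes $e_b$ times
$$-\sum_{in_\alpha\ge d-l}\gamma_iX^{-i}=-\sum_{in_\alpha\le l-d}\gamma_iX^{i}=\sum_{j}\frac{\gamma_jX^j}{1-X^d}.$$
Here $\gamma_i$ is extended to all $i\in\mathbb Z$ with period $d$, and $j$ runs over the $d$ smallest integers with $jn_\alpha\ge l-d+1$.

For $d=1$ we have $j=\lceil l/n_\alpha\rceil$. For $d=2$ the integer $l$ is even, so the even value of $j$ is $2\lceil\frac l{2n_\alpha}\rceil$ and the odd value is $2\lceil\frac{l+n_\alpha-1}{2n_\alpha}\rceil-1$. In both cases the sum is $A_l$. This proves the theorem for antidominant $b$.

**Step 4: arbitrary $b$.** Let $z$ be the $n$-th power of a lift of $\nu(\varpi)$, with $\nu\in X_*(S)$ chosen so that $bz$ is antidominant. Then $z$ is central in $\tilde M$, and $\beta(z)=\varpi^{in_\alpha}$ with $dn\mid in_\alpha$.

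Replacing $b$ by $bz$ multiplies the left side of the formula by $\chi(z)$. It leaves the Gauss sum unchanged and multiplies each term on the right by $X^i(s\chi)(z)$. These factors agree by (7). ∎

## 6. Comparison with the formulas in [M]

Suppose $q\equiv1\pmod{2n}$, so that $h(\varpi^j)=h(\varpi)^j$. As in the rank-one calculations of [M], take a multiplicative lift $\mu\mapsto\varpi^\mu$ with $\varpi^\alpha=h(\varpi)$, and regard $G_s$ as a group over $E$. The dictionary is
$$Q(\alpha)=Q,\qquad B(\alpha,\mu)=lQ,\qquad x_\alpha^{n_\alpha}=X,\qquad \varpi^{s\mu+d\alpha}=\varpi^\mu h(\varpi^{d-l}).$$

McNamara's $\tau^{(s,\chi)}_{a,b}$ is the coefficient of $e_a$ in $\tau_s(\chi)e_b$. After division by $c_s(\chi)$, the two terms of Theorem B are his $\tau^1$ and $\tau^2$. His vanishing conditions say that these terms are multiples of $e_{\varpi^\mu}$ and $e_{\varpi^{s\mu+d\alpha}}$.

For $SL_2$ this is exactly [M, Theorem 13.1]. For $SU_3$ it is [M, Theorems 12.1 and 14.1], with the following corrections to the arXiv text.

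1. The sign of $\epsilon$ in Theorem 12.1 should be reversed. The denominators in Theorem 14.1 already have the correct sign.

2. The factor $q^{(1-\epsilon)/2}$ in $\tau^1$ should be $-\epsilon$, which is also what the integrals in the proof there give. As a check, take $n=1$ and $b=1$. Then $\mathfrak g=-1$, and Theorem B gives the classical functional equation
$$\tau_s(\chi)=\frac{(1+q^{-1}X^{-1})(1-q^{-2}X^{-1})}{(1+q^{-1}X)(1-q^{-2}X)}.$$
With the printed factor, the relation $\tau_s(s\chi)\tau_s(\chi)=1$ would fail.

3. Parametrise $\Sigma$ by the pairs $(x/y,\bar\theta/y)$ with $x\bar x+y+\bar y=0$ and $y\neq0$. Our Gauss sum becomes
$$\mathfrak g(k)=\sum_{x,y}\Big(\frac{\theta\bar\theta}{y\bar y},\varpi\Big)^k\psi_s\Big(\frac{x}{\varpi y}\Big),$$
whereas [M] prints the symbol $(y\bar y,\varpi)^k$. The unit $\theta$ does occur in the proof in [M]. The inversion of $y$ is the one made there in the $SL_2$ case, with which Lemma 1 must agree on the subgroup $x=0$.

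## Appendix. The standard facts

These arguments are the usual ones for linear groups [BZ, C, CS].

**(F1).** Let $s$ be simple. Up to the twist by $s$, we have $T_sf(sg)=\int_{N_s}f(ug)\,du$. Choose a central $z\in\tilde M$ that strictly expands $N_s$, and let $C$ be the complement of $N_s\cap K$ in $z(N_s\cap K)z^{-1}$.

Write $u\in C$ as $u'u^\flat u''$ with $u',u''\in U_s$ and $u^\flat\in\tilde Ms$. Since $z^ku''z^{-k}\to1$ uniformly on the compact set $C$, for large $k$ we have
$$f(z^kuz^{-k}g)=(\delta^{1/2}\chi)(z\,sz^{-1}s^{-1})^k\,f(u^\flat g).$$
The factor $\delta^{1/2}$ cancels the growth in volume. So the integrals over the sets $z^kCz^{-k}$ eventually form a geometric progression of ratio $\chi(z)/(s\chi)(z)$. This gives convergence and rational continuation.

The vector $T_s\phi$ is spherical, which defines $c_s$. For $u\in N_s\setminus K$, the valuation of the Iwasawa $M$-component of $u$ is a positive multiple of the coroot. By dominated convergence, $c_s\to1$ as the ratio tends to $0$, so $c_s\not\equiv0$. Fubini's theorem along a reduced word gives the assertions for general $w$.

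**(F2).** By the geometric lemma [BZ, Theorem 5.2], the normalised Jacquet module of $I(\chi)$ has a filtration with quotients $i(w\chi)$, $w\in W$. Each $i(w\chi)$ is generated by its $M_0$-fixed line, on which $H$ acts by $w\chi$. For generic $\chi$ these characters are distinct, so Frobenius reciprocity gives $\dim\operatorname{Hom}(I(\chi),I(w\chi))\le1$. Both sides of (F2) send $\phi_\chi$ to $\phi_{ww'\chi}$, so they are equal.

**(F3).** Filter $I(\chi)$ by the cells $\tilde PwN$. For $w\ne1$ the stabiliser $N\cap w^{-1}Uw$ contains some $N_s$, on which $\psi$ is nontrivial. Such a cell therefore has no $(N,\psi^{-1})$-coinvariants. Taking coinvariants is exact, so the coinvariants of $I(\chi)$ are those of the open cell $C_c^\infty(N,i(\chi))$. The integral $\Omega$ identifies these with $i(\chi)$.

In particular, each $f$ is the sum of a function in $C_c^\infty(N,i(\chi))$ and finitely many terms $R(u)f'-\psi(u)^{-1}f'$. Such a term integrates to zero against $\psi$ over any compact open subgroup containing $u$. This proves stabilisation. The same argument for the tautological character with values in $\mathbb C[Y]$ gives regularity in $\chi$.
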